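\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\Irr}{\mathrm{Irr}}

\begin{document}

\title[Fixed vectors and cutoff]{Fixed vectors and cutoff for random walk on irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Fulman's cutoff theorems for random walk on the irreducible representations of the symmetric and general linear groups. Both lower bounds are deduced from one dimension count, valid in every finite group, and nothing is used about the irreducible representations of either family. The resulting lower bounds are stronger than the original ones. For the general linear group the error term has the correct order.
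\end{abstract}

\maketitle

\section{Introduction}

Tensoring with a representation $\eta$ of a finite group $G$ gives rise to a Markov chain on the set $\Irr(G)$ of irreducible complex representations. Write $d_\lambda$ for the dimension of $\lambda$ and $m_\rho(\cdot)$ for the multiplicity of $\rho$. The transition probabilities and the Plancherel measure, which is stationary, are
\[
K(\lambda,\rho)=\frac{d_\rho\, m_\rho(\lambda\otimes\eta)}{d_\lambda d_\eta},
\qquad \pi(\lambda)=\frac{d_\lambda^2}{|G|}.
\]
A survey of these chains can be found in \cite{BDLT}. The main results of Fulman's paper \cite{F1} (Theorems 4.1 and 5.1 there) concern the natural permutation representations of $S_n$ and $GL(n,q)$. They give explicit total variation bounds, showing that cutoff occurs after $\frac12 n\log n$ steps and $n$ steps respectively. This paper reproves both theorems in full.

The difficulty lies in the lower bounds, for which we know of three earlier arguments.

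\medskip

(1): For $S_n$, the paper \cite{F1} tests against the character ratio at a transposition. It diagonalizes the chain, expresses the moments of this ratio through the random transposition walk, and estimates a variance whose leading terms cancel.

(2): For $GL(n,q)$, the paper \cite{F1} shows that the walk is confined to a set of small Plancherel measure. This uses the classification and the degree formula for $\Irr(GL(n,q))$, results of Gnedin and Kerov \cite{GK} on the constituents of tensor powers of $\eta$, and a generating function for partitions.

(3): Fulman, Larsen and Tiep \cite{FLT} adapt the first argument to $GL(n,q)$ and other classical groups, by working out the law of the fixed space dimension of a product of two random transvections.

\medskip

We replace these arguments by a single observation, Proposition \ref{lower}. If a subgroup $H$ has $N$ conjugates, then the irreducible representations with a nonzero $H$-fixed vector have total Plancherel measure at most $N/|H|$. On the other hand, the walk is in this set after $r$ steps with at least the probability that some conjugate of $H$ fixes $r$ random points. For $S_n$ it then remains to count empty boxes when $r$ balls are dropped into $n$ boxes. For $GL(n,q)$ it remains to note that $n-c$ vectors lie in a subspace of codimension $c$. The only representation theory needed is complete reducibility, orthonormality of irreducible characters, and the decomposition of the regular representation.

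Several of the ideas have precedents. The strategy of finding a small set that carries the walk is that of (2). Expansions of the $r$-step distribution in terms of occupancy or rank probabilities and fixed vectors of stabilizers appear in \cite{F2}, where they are applied to separation distance. For $GL(n,q)$, fixed vectors of pointwise stabilizers underlie the notions of level and tensor rank \cite{GLT}, \cite{GH}, and the spanning argument we use has a counterpart for ``juntas'' in \cite{EKL}. For $S_j\leq S_n$, the bound $N/|H|$ is the classical first moment bound for increasing subsequences \cite{Ha}. The general inequality is elementary and may be folklore; our contribution is to show that it suffices for both cutoff theorems. For the upper bounds we keep the $L^2$ method of \cite{F1}, without diagonalization as in \cite{FLT}. The exact enumerations used in those papers are replaced by union bounds.

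Section \ref{markov} recalls two facts about total variation distance, and Section \ref{group} proves an upper and a lower bound for an arbitrary permutation representation. These are applied to $S_n$ in Section \ref{sym} and to $GL(n,q)$ in Section \ref{gl}.

\section{Preliminaries on Markov chains} \label{markov}

Throughout, $r$ is a nonnegative integer and $K^r$ is the law of the chain after $r$ steps from the trivial representation. We measure convergence by
\[
\|K^r-\pi\|_{TV}=\frac12\sum_\lambda|K^r(\lambda)-\pi(\lambda)|=\max_{A\subseteq \Irr(G)}\bigl(K^r(A)-\pi(A)\bigr).
\]
Lower bounds come from choosing a set $A$. Upper bounds come from the Cauchy--Schwarz inequality, which gives
\begin{equation}\label{cs}
4\|K^r-\pi\|_{TV}^2\leq\sum_\lambda\frac{(K^r(\lambda)-\pi(\lambda))^2}{\pi(\lambda)}=\sum_\lambda\frac{K^r(\lambda)^2}{\pi(\lambda)}-1 .
\end{equation}

\section{Preliminaries on permutation representations} \label{group}

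Let $G$ act on a nonempty finite set $X$, let $\eta$ be the permutation representation, and let $\theta(g)$ be the proportion of points of $X$ fixed by $g$. The tensor power $\eta^r$ has basis $X^r$ and character $|X|^r\theta^r$. Since $m_\rho(\eta^{r+1})=\sum_\lambda m_\lambda(\eta^r)\,m_\rho(\lambda\otimes\eta)$, induction on $r$ gives
\begin{equation}\label{law}
K^r(\lambda)=\frac{d_\lambda\, m_\lambda(\eta^r)}{|X|^r}.
\end{equation}
In words, $K^r(A)$ is the fraction of the dimension of $\eta^r$ taken up by constituents in $A$.

The first lemma is known (\cite{F1}, \cite{FLT}), and we include its proof.

\begin{lemma}\label{upper}
$4\|K^r-\pi\|_{TV}^2\leq\sum_{g\neq1}\theta(g)^{2r}$.
\end{lemma}

\begin{proof}
By \eqref{law} and the orthonormality of irreducible characters,
\begin{equation}\label{l2}
\sum_\lambda\frac{K^r(\lambda)^2}{\pi(\lambda)}=\frac{|G|}{|X|^{2r}}\sum_\lambda m_\lambda(\eta^r)^2=\sum_{g\in G}\theta(g)^{2r}.
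\end{equation}
The identity contributes $1$, so \eqref{cs} applies.
\end{proof}

The next result is the source of both lower bounds.

\begin{prop}\label{lower}
Let $H$ be a subgroup of $G$ with at most $N$ conjugates. Let $p$ be the proportion of tuples in $X^r$ that are fixed by some conjugate of $H$. Then
\[
\|K^r-\pi\|_{TV}\geq p-\frac{N}{|H|}.
\]
\end{prop}

\begin{proof}
Write $\lambda^H$ for the space of $H$-fixed vectors in $\lambda$, and let $A$ be the set of $\lambda\in\Irr(G)$ with $\lambda^H\neq0$.

If $\lambda\in A$, the subspaces $g\lambda^H=\lambda^{gHg^{-1}}$ span $\lambda$, by irreducibility. There are at most $N$ of them, so $d_\lambda\leq N\dim\lambda^H$. The regular representation contains $d_\lambda$ copies of each $\lambda$, and its $H$-fixed space has dimension $|G|/|H|$. Therefore
\[
\pi(A)=\frac1{|G|}\sum_{\lambda\in A}d_\lambda^2\leq\frac N{|G|}\sum_\lambda d_\lambda\dim\lambda^H=\frac N{|H|}.
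\]

The tuples fixed by some conjugate of $H$ span a subrepresentation $W$ of $\eta^r$ of dimension $p|X|^r$. If $\lambda$ is a constituent of $W$, the projection $W\to\lambda$ sends one of these tuples to a nonzero vector. This vector is fixed by a conjugate of $H$, so $\lambda\in A$. Thus $K^r(A)\geq p$ by \eqref{law}.
\end{proof}

\section{The symmetric group} \label{sym}

Here $G=S_n$ and $X=\{1,\dots,n\}$, so $\eta$ is the defining representation.

\subsection{Main result: statement and discussion}

The following is Theorem 4.1 of \cite{F1}, with an explicit constant and a stronger lower bound.

\begin{theorem}\label{sn}
For the walk on $\Irr(S_n)$ the following hold.
\begin{enumerate}
\item If $r=\frac12n\log n+cn$ and $c\geq1$, then $\|K^r-\pi\|_{TV}\leq\frac12e^{-2c}$.
\item If $r=\frac12n\log n-cn$ and $c\geq3$, then
\begin{equation}\label{strong}
\|K^r-\pi\|_{TV}\geq1-\frac{9e^{-c}}{\sqrt n}.
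\end{equation}
Consequently, with $a=e^{12}$, one has $\|K^r-\pi\|_{TV}\geq1-ae^{-4c}$ throughout the range $0\leq c\leq\frac16\log n$.
\end{enumerate}
\end{theorem}

Note that \eqref{strong} tends to $1$ as $n\to\infty$ even when $c$ is held fixed. The proof also accounts for the location of the cutoff. The ratio $N/|H|$ for $H=S_j$ is small once $j$ exceeds a constant multiple of $\sqrt n$, and $\frac12n\log n$ balls leave about $\sqrt n$ of $n$ boxes empty.

\subsection{Proof of Theorem \ref{sn}}

\begin{proof}[Proof of part 1]
Put $t=e^{-2c}$, so that $t\leq\frac13$. If $g$ moves exactly $j$ points, then
\[
\theta(g)^{2r}=(1-j/n)^{2r}\leq e^{-2rj/n}=(t/n)^j.
\]
There are at most $\binom nj j!\leq n^j$ such permutations. There are none for $j=1$, and at most $n^2/2$ for $j=2$. Hence Lemma \ref{upper} gives
\[
4\|K^r-\pi\|_{TV}^2\leq\frac{t^2}2+\sum_{j\geq3}t^j=t^2\left(\frac12+\frac t{1-t}\right)\leq t^2. \qedhere
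\]
\end{proof}

\begin{proof}[Proof of part 2]
Let $c\geq3$; since $r\geq 0$, this forces $n\geq2$. Let $M$ be the number of points of $X$ missing from a uniformly random $r$-tuple. We use the standard coupon collector estimate. The mean of $M$ is $\mu=n(1-1/n)^r$, and
\[
\ee[M(M-1)]=n(n-1)(1-2/n)^r\leq\mu^2.
\]
So $M$ has variance at most $\mu$, and Chebyshev's inequality gives
\[
\pp(M\geq\mu/2)\geq1-4/\mu.
\]
Also $\log(1-\frac1n)\geq-\frac1{n-1}$, and $\frac r{n-1}\leq\frac rn+\frac12$ because $\log n\leq n-1$. Thus
\[
\mu\geq ne^{-r/n-1/2}=e^{c-1/2}\sqrt n\geq12\sqrt n.
\]

Set $j=\lceil\mu/2\rceil$, so that $6\sqrt n\leq j\leq n$, and apply Proposition \ref{lower} with $H=S_j$ and $N=\binom nj$. A tuple missing at least $j$ points is fixed by a conjugate of $H$, so $p\geq1-4/\mu$. Since $j!\geq(j/e)^j$ and $e^2/36\leq 1/4$,
\[
\frac N{|H|}\leq\frac{n^j}{(j!)^2}\leq\left(\frac{e^2n}{j^2}\right)^j\leq4^{-j}\leq2^{-\mu}\leq\frac1\mu.
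\]
Hence $\|K^r-\pi\|_{TV}\geq1-5/\mu$, which implies \eqref{strong} as $5e^{1/2}<9$.

For the last assertion, if $3\leq c\leq\frac16\log n$ then $e^{-c}/\sqrt n\leq e^{-4c}$, so \eqref{strong} applies. If $c<3$ then $1-ae^{-4c}$ is negative.
\end{proof}

\section{The general linear group} \label{gl}

Here $G=GL(n,q)$ and $X=\ff_q^n$. If the fixed space of $g$ has codimension $j$, then $\theta(g)=q^{-j}$.

\subsection{Main result: statement and discussion}

The following is Theorem 5.1 of \cite{F1}, again with a stronger lower bound. Note that $c$ is necessarily an integer.

\begin{theorem}\label{gln}
For the walk on $\Irr(GL(n,q))$ and $c>0$ the following hold.
\begin{enumerate}
\item If $r=n+c$, then $\|K^r-\pi\|_{TV}\leq\frac12q^{-c}$.
\item If $r=n-c$, then $\|K^r-\pi\|_{TV}\geq1-16q^{-c^2}\geq1-16q^{-c}$.
\end{enumerate}
\end{theorem}

The error term in part 2 is $O(q^{-c})$ in \cite{F1} and $O(q^{1-c})$ in \cite{FLT}. A closing remark shows that $q^{-c^2}$ is best possible up to a constant factor.

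Both parts rest on the same count.

\begin{lemma}\label{count}
For $0\leq j\leq n$, let $N_j$ be the number of subspaces of $\ff_q^n$ of codimension $j$, and let $H_j$ be the pointwise stabilizer of one of them. Then
\[
N_j|H_j|\leq q^{2nj-j^2}\qquad\text{and}\qquad\frac{N_j}{|H_j|}\leq16q^{-j^2}.
\]
\end{lemma}

\begin{proof}
Put $\alpha=\prod_{k=1}^j(1-q^{-k})$, and note that $\alpha\geq\frac12(1-\sum_{k\geq2}2^{-k})=\frac14$. Extending a basis of the subspace and choosing the images of the $j$ new vectors gives
\[
|H_j|=(q^n-q^{n-j})\cdots(q^n-q^{n-1})=\alpha q^{nj}.
\]
There are $q^{nj}$ linear maps $\ff_q^n\to\ff_q^j$, and each subspace of codimension $j$ is the kernel of $|GL(j,q)|=\alpha q^{j^2}$ of them. So $N_j\leq q^{nj-j^2}/\alpha$, and both inequalities follow.
\end{proof}

\subsection{Upper bound on convergence rate}

\begin{proof}[Proof of part 1 of Theorem \ref{gln}]
At most $N_j|H_j|$ elements have a fixed space of codimension $j$. By Lemmas \ref{upper} and \ref{count},
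\[
4\|K^r-\pi\|_{TV}^2\leq\sum_{j=1}^nq^{2nj-j^2-2rj}=\sum_{j=1}^nq^{-j^2-2cj}\leq q^{-2c}\sum_{j\geq1}2^{-j}=q^{-2c}. \qedhere
\]
\end{proof}

\subsection{Lower bound on convergence rate}

\begin{proof}[Proof of part 2 of Theorem \ref{gln}]
The conjugates of $H_c$ are the pointwise stabilizers of the $N_c$ subspaces of codimension $c$. Any $n-c$ vectors lie in such a subspace, so Proposition \ref{lower} applies with $H=H_c$, $N=N_c$ and $p=1$. By Lemma \ref{count}, $\|K^r-\pi\|_{TV}\geq1-16q^{-c^2}$.
\end{proof}

\noindent{\bf Remark:} The same count shows that for $r=n-c$ with $1\leq c\leq n$,
\[
\tfrac14q^{-c^2}\leq1-\|K^r-\pi\|_{TV}\leq16q^{-c^2}.
\]
Only the left inequality is still to be proved. By \eqref{l2} and Lemma \ref{count},
\[
\sum_\lambda\frac{K^r(\lambda)^2}{\pi(\lambda)}\leq\sum_{j=0}^nq^{2cj-j^2}=q^{c^2}\sum_{j=0}^nq^{-(j-c)^2}\leq3q^{c^2}.
\]
A standard application of Jensen's inequality, to the convex function $1/(1+x)$ and the measure $K^r$, now gives
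\begin{align*}
1-\|K^r-\pi\|_{TV}&=\sum_\lambda\min\bigl(K^r(\lambda),\pi(\lambda)\bigr)\\
&\geq\sum_\lambda\frac{K^r(\lambda)}{1+K^r(\lambda)/\pi(\lambda)}\geq\frac1{1+3q^{c^2}}\geq\frac1{4q^{c^2}}.
\end{align*}

\end{document}
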